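# On the multifractal kinks of aperiodic α-helix protein chains and their pinning

Claude

*Autonomous unpublished manuscript*

**Abstract**

For Davydov's chain with site energies in Fibonacci order, of any nonzero amplitude, we prove that the displacement kink is a Ginzburg–Landau wall in a multifractal coordinate. We also prove that the wall is pinned for all time, by a barrier that remains a fixed fraction of the binding energy however weak the exciton–phonon coupling.

---

In Davydov's model of the α-helix, an amide-I quantum traps itself in a deformation of the hydrogen-bonded spine, and the displacements of the peptide groups form a kink [1,2]. Rosu [3] proposed to view this kink as an interphase boundary of Ginzburg–Landau (GL) type. He also suggested that it carries a multifractal function $\tau(q)$, whose "specific heat" $-\tau''$ might show a peak. Both proposals were heuristic, and in a uniform chain the smooth profile gives only $\tau(q)=q-1$. Here we prove a precise form of both for a chain whose side radicals follow an aperiodic order. We then show that the boundary is immobile.

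We take one infinite spine with two kinds of radical. Put $W_0=0$, $W_1=1$ and $W_{k+1}=W_kW_{k-1}$. A *Fibonacci sequence* is a $v\in\{0,1\}^{\mathbb Z}$ whose finite pieces all occur in the words $W_k$. Let $\psi_i$ be the amide-I amplitudes, with $\rho_i=|\psi_i|^2$ and $\sum\rho_i=1$, and let $u_i$ be the displacements. Davydov's semiclassical energy is

$$H=J\langle\psi,h\psi\rangle+\sum_i\Big[\tfrac M2\dot u_i^2+\tfrac w2(u_{i+1}-u_i)^2+\chi\rho_i(u_{i+1}-u_{i-1})\Big],$$

$$(h\psi)_i=-\psi_{i+1}-\psi_{i-1}+\lambda v_i\psi_i .$$

The equations $\mathrm i\hbar\dot\psi_i=\partial H/\partial\bar\psi_i$, $M\ddot u_i=-\partial H/\partial u_i$ have global finite-energy solutions, which conserve $H$ and $\sum\rho_i$. Set $E_0=\inf\operatorname{spec}h$ and $g=\chi^2/wJ$. Completing the square gives

$$H/J-E_0\ \ge\ \mathcal E(\psi):=K-gQ,\qquad K=\langle\psi,(h-E_0)\psi\rangle,\quad Q=\tfrac12\sum_i(\rho_i+\rho_{i+1})^2. \tag{1}$$

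Equality holds when the lattice rests at the kink

$$\beta_i=\beta_*\Big(\tfrac12\rho_i+\sum_{j>i}\rho_j\Big),\qquad \beta_*=2\chi/w. \tag{2}$$

The infimum $e=e(g)$ of $\mathcal E$ over normalized states is the same for all Fibonacci sequences. A *ground state* is a pair $(v,\psi)$ attaining it. For $\lambda=0$ and small $g$ one recovers Davydov's soliton, with $e\simeq-g^2/3$ and a tanh kink of width $1/g$.

Much is known about the linear operator $h$. Its band edges are governed by a two-cycle of the trace map, whose multiplier is the number $\delta$ below [4,5]. Multifractal eigenfunctions have been found numerically, perturbatively and, at the band centre, exactly [4,6]. The closest nonlinear studies are the simulations of polaron formation in [7] and the mainly numerical phase diagram of stationary solitons in [8]. We know of no earlier theorem on the weak-coupling shape or mobility of these solitons.

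Let $\gamma=(1+\sqrt5)/2$ and $s=\frac12\big(3+\sqrt{25+4\lambda^2}\big)$. Define $R,\delta,\zeta>1$ by

$$R+R^{-1}=s-1,\qquad \delta+\delta^{-1}=2s-1,\qquad \zeta+\zeta^{-1}=y_+,$$

where $y_+$ is the larger root of

$$y^2-(2s^2-2s-3)\,y+12s+6=0. \tag{3}$$

Set

$$\kappa=\frac{\ln\delta}{\ln(\zeta/\delta)},\qquad \nu=\frac{2\ln\gamma}{\ln(\zeta/\delta)},\qquad \ell=g^{-\nu}.$$

At $\lambda=0$ these give Davydov's exponents $\kappa=2$, $\nu=1$. From now on $\lambda\ne0$ and $0<g\le1$. The constants in $\lesssim$ and $\asymp$, and those written $C$, depend only on $\lambda$ and on the parameters $p,q,\eta$ where these appear.

The essential point is that *the kink keeps the GL form, while its argument becomes a devil's staircase*.

**Theorem 1.** *Ground states exist, and $-e\asymp g^\kappa$, with $1<\kappa<2$ and $0<\nu<1$. There is a real-analytic function $\tau$, depending only on $\lambda$, with $\tau''<0$, such that the kink of every ground state is*

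$$\beta_i=\tfrac12\beta_*(1-\tanh\Theta_i),$$

*where $\Theta$ is increasing and has the following properties.*

*(a) For $L\ge\ell$, $\ \Theta_{i+L}-\Theta_i\asymp L/\ell$.*

*(b) For $1\le L\le\ell$, every $i$ and every real $q$,*

$$\sum_{0\le j<\ell/L}\big(\Theta_{i+(j+1)L}-\Theta_{i+jL}\big)^q\asymp(L/\ell)^{\tau(q)}.$$

*(c) Translate the kinks so that $\Theta$ changes sign at the origin, and let $g\to0$. A subsequence of the profiles $\beta_{\lfloor\ell x\rfloor}/\beta_*$ converges uniformly. Each limit $b(x)$ decreases strictly and continuously from $1$ to $0$, and $b'=0$ almost everywhere. For $\alpha=\tau'(q)$, the points where*

$$\lim_{r\to0}\frac{\ln[b(x-r)-b(x+r)]}{\ln r}=\alpha$$

*form a set of Hausdorff dimension $f(\alpha)=q\alpha-\tau(q)$.*

The second result concerns the time-dependent equations. Call a site $x$ a *centre* of $\psi$ if $\sum_{i<x}\rho_i\le\frac12$ and $\sum_{i>x}\rho_i\le\frac12$. It marks the midpoint of the kink (2).

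**Theorem 2.** *Let $v$ be any Fibonacci sequence.*

*(a) There are $\varepsilon,D>0$, depending only on $\lambda$, such that every solution with $H/J-E_0\le(1-\varepsilon)e$ has all its centres, at all times, in one interval of length $D\ell$.*

*(b) Suppose $H/J-E_0\le\eta e$, with $0<\eta\le1$. Cut the chain into boxes $B$ of length $L$, $1\le L\le\ell$. Then for $q\ge1$, uniformly in time,*

$$\sum_B\Big(\sum_{i\in B}\rho_i(t)\Big)^q\asymp(L/\ell)^{\tau(q)}.$$

Part (a) has no analogue in the uniform chain. There the sech profile has energy $(1+o(1))e$ wherever it is centred, so the barrier is a vanishing fraction of the binding energy.

We first obtain uniform estimates on the linear band-edge state, and then turn to the kink and its motion. We use three standard facts [9].

- (F1) A word of length $L$ found in one Fibonacci sequence occurs in every interval of length $CL$ of every Fibonacci sequence. The cube $W_k^3$ occurs for $k\ge3$.
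- (F2) Each Fibonacci sequence has nested partitions $\mathcal P_0,\mathcal P_1,\dots$ of $\mathbb Z$ into *cells*, refined according to the recursion for $W_k$. The cells of $\mathcal P_n$ carry the long word $W_{2n+1}$ or the short word $W_{2n}$. No two short cells are adjacent.
- (F3) If $U=\lim W_k$ and $\tilde U$ is its mirror image, both $\tilde U01U$ and $\tilde U10U$ are Fibonacci sequences.

There is a positive solution of $h\phi=E_0\phi$ [10], and the equation gives $\phi_{i+1}\asymp\phi_i$. For a cell $c=\{x,\dots,z-1\}$, write $\bar c=c\cup\{z\}$ and $\phi_c=\phi_x$. Its *end values* are $\phi_x,\phi_z$.

**Lemma.** *The two end values of every cell are comparable. There is a real-analytic $P$, with $P''>0$, such that for $c\in\mathcal P_n$ and $j\le n$,*

$$\sum_{c'\in\mathcal P_j,\ c'\subset c}\phi_{c'}^{\,p}\asymp\phi_c^{\,p}\,\mathrm e^{(n-j)P(p)}. \tag{4}$$

*The values of $\mathrm e^{P(p)}$ at $p=-2,0,2,4$ are $R,\ \gamma^2,\ \delta/R,\ \zeta/R^2$.*

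*Proof.* For a word $W$ on the sites $x,\dots,z-1$, let $T(W)$ be the product of the matrices $\begin{pmatrix}\lambda v_i-E_0&-1\\1&0\end{pmatrix}$, with later sites on the left. Put $t(W)=\operatorname{tr}T(W)$ and $r(W)=-T(W)_{12}$. The number $r(W)$ is the value at $z$ of the solution equal to $0$ at $x$ and $1$ at $x+1$. Reduction of order gives

$$r(W)=\phi_x\phi_z\sum_{i=x}^{z-1}\frac1{\phi_i\phi_{i+1}}>0. \tag{5}$$

Hence, if $W$ and $W'$ occupy $[x,y)$ and $[y,z)$,

$$r(WW')\,\phi_y=r(W')\,\phi_x+r(W)\,\phi_z. \tag{6}$$

With $T_k=T(W_k)$, the Cayley–Hamilton theorem gives $T_{k+1}=t_kT_{k-1}-T_{k-2}^{-1}$. Therefore

$$t_{k+1}=t_kt_{k-1}-t_{k-2},\qquad r_{k+1}=t_kr_{k-1}+r_{k-2},$$

and $t_{k+1}^2+t_k^2+t_{k-1}^2-t_{k+1}t_kt_{k-1}=4+\lambda^2$ is conserved.

*The traces converge.* By Sütő's theorem [11], the traces are bounded at every energy in the spectrum, in particular at $E_0$. Since $r(W_k^2)=t_kr_k$ and $r(W_k^3)=(t_k^2-1)r_k$ are positive, $t_k>1$ for $k\ge3$. The differences $\Delta_k=t_k-t_{k-2}$ satisfy

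$$\Delta_{k+1}+\Delta_{k-1}=(1+t_{k-1})\Delta_k,\qquad (t_k-1)(t_{k-1}-1)=1+\Delta_{k+1}-\Delta_k .$$

By the first identity, $|\Delta_k|$ is eventually convex. Being bounded, it is nonincreasing. A positive limit would force $t_k\to1$, which is inconsistent with that limit. So $\Delta_k\to0$.

The second identity now keeps $t_k$ away from $1$, and the first then makes $\Delta_k$ decay exponentially. Thus $t_k$ approaches a two-periodic sequence $\bar t_k$ exponentially fast. Its values $\bar t_{\rm e},\bar t_{\rm o}$ have equal sum and product, and the conserved quantity shows that both equal $s$.

Two steps of the recursion for $r_k$ are given by matrices converging exponentially to the primitive matrix

$$\begin{pmatrix}\bar t_{\rm o}&1&0\\0&\bar t_{\rm e}&1\\1&0&0\end{pmatrix}.$$

Its characteristic polynomial is $(X-1)(X^2-(s-1)X+1)$, so its Perron root is $R$. By contraction of Hilbert's projective metric, with exponentially small errors,

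$$r_{k-1}/r_{k+1}\to1/R,\qquad r_k/r_{k+1}\to b_k:=R-\bar t_k>0 .$$

In particular $r_{2n}\asymp r_{2n+1}\asymp R^n$. We record that

$$b_{\rm e}b_{\rm o}=1/R,\qquad b_{\rm e}+b_{\rm o}=R-1-1/R. \tag{7}$$

*Neighbouring end values are comparable.* The polarized Cayley–Hamilton identity gives

$$r(WW')+r(W'W)=t(W)r(W')+t(W')r(W).$$

For adjacent cells of $\mathcal P_n$ both terms on the left are positive, so $r(WW')\lesssim R^n$. Then (6) gives $\phi_x,\phi_z\lesssim\phi_y$. Every vertex lies between two cells, so the first assertion follows.

*The moments.* By (6), the end values $(X,Y)^{\mathsf T}$ of $W_{k+1}$ determine those of its two parts $W_k$ and $W_{k-1}$. They do so through matrices that agree entrywise, up to factors tending exponentially to $1$, with

$$A_k=\begin{pmatrix}1&0\\1/R&b_k\end{pmatrix},\qquad B_k=\begin{pmatrix}1/R&b_k\\0&1\end{pmatrix}.$$

The children of a long cell receive $A_{\rm o}A_{\rm e}$, $B_{\rm o}A_{\rm e}$, $B_{\rm e}$, and are long, short, long. Those of a short cell receive $A_{\rm o}$, $B_{\rm o}$, and are long, short. Descendants therefore correspond to paths $\omega$ in a graph with adjacency matrix $\begin{pmatrix}2&1\\1&1\end{pmatrix}$.

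Let $D_\omega$ be the matrix product along $\omega$, and $\|D_\omega\|$ the sum of its entries. All entries are nonnegative and the errors are summable. So the descendant $c'$ of $c$ labelled by $\omega$ satisfies

$$\phi_{c'}\asymp\phi_c\|D_\omega\|. \tag{8}$$

The same comparison shows that the two components of $D_\omega(1,1)^{\mathsf T}$ are comparable.

In the variable $\ln(Y/X)$, both $A_k$ and $B_k$ act with derivative in $(0,1)$, bounded away from $1$ on compact sets. The direction reached along a path thus depends exponentially weakly on the remote past. The logarithmic stretching of this direction by the next edge is a Hölder function $\Psi$ on two-sided paths. Up to a bounded error, $\ln\|D_\omega\|$ is a Birkhoff sum of $\Psi$.

We apply the thermodynamic formalism for Hölder functions on mixing subshifts of finite type [12]. The pressure $P(p)$ of $p\Psi$ is real-analytic, and either it is affine or $P''>0$ everywhere. There are ergodic measures $\sigma_p$ with

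$$\sigma_p[\omega]\asymp\|D_\omega\|^p\,\mathrm e^{-|\omega|P(p)},\qquad \int\Psi\,d\sigma_p=P'(p). \tag{9}$$

Together with (8), this proves (4). Counting paths gives $\mathrm e^{P(0)}=\gamma^2$, and (5) gives $\mathrm e^{P(-2)}=R$.

*The values at $p=2,4$.* Consider homogeneous polynomials of degree $p$ satisfying

$$G_{k+1}=G_k\circ A_k+G_{k-1}\circ B_k. \tag{10}$$

Two steps define a matrix $\mathcal L$ of size $2(p+1)$, nonnegative in the monomial basis. Starting from $G_0=G_1=(X+Y)^p$ and evaluating at $(1,1)$ shows that its spectral radius is $\mathrm e^{P(p)}$. The matrix $\hat{\mathcal L}=R^{p/2}\mathcal L$ has determinant $1$.

The trace of $\hat{\mathcal L}^m$ is the sum of $S_p(\operatorname{tr}D_\omega/\sqrt{\det D_\omega})$ over closed paths of length $m$. Here $S_2(X)=X^2-1$ and $S_4(X)=X^4-3X^2+1$. By (7):

- the three loops $A_{\rm o}A_{\rm e}$, $B_{\rm e}$, $B_{\rm o}$ have normalized trace $\sqrt{s+1}$;
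- their squares have normalized trace $s-1$;
- the other closed paths of length two give $A_{k+1}A_kB_k$, twice for each parity, with normalized trace $1+\bar t_{k+1}$.

The inverse of (10) is $G_{k-1}=G_{k+1}\circ B_k^{-1}-G_k\circ C_k$, where $C_k=\begin{pmatrix}R&-Rb_k\\1&0\end{pmatrix}$. Its loops $C_{\rm e}C_{\rm o}$, $B_{\rm e}^{-1}$, $B_{\rm o}^{-1}$ again have normalized trace $\sqrt{s+1}$, and $C_{k+1}C_kB_k^{-1}$ has normalized trace $1+\bar t_k$. Hence

$$\operatorname{tr}\hat{\mathcal L}^{\pm1}=3S_p(\sqrt{s+1}),\qquad \operatorname{tr}\hat{\mathcal L}^{\pm2}=3S_p(s-1)+2S_p(1+\bar t_{\rm e})+2S_p(1+\bar t_{\rm o}).$$

Half the eigenvalues are explicit. Choose $\bar r_k>0$ with $\bar r_k/\bar r_{k+1}=b_k$. For a word $W_k$ define

$$X'=\frac1{\bar r_k}\Big(Y-\frac{1+b_k}{R-1}X\Big),\qquad Y'=\frac1{\bar r_k}\Big(\frac{Rb_{k+1}}{R-1}Y-X\Big).$$

By (7), the left part inherits $X'$, the right part inherits $Y'$, and $Y'$ of the left part equals $X'$ of the right part. So $G_k=Y^{p-j}Y'^{\,j}-X^{p-j}X'^{\,j}$ solves (10) for $0\le j\le p$. These solutions are nonzero, since $b_{\rm e}\ne b_{\rm o}$. They give the eigenvalues $R^{p/2-j}$ of $\hat{\mathcal L}$, whose power sums of orders $\pm1$ and $\pm2$ are $S_p(\sqrt{s+1})$ and $S_p(s-1)$.

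The remaining $p+1$ eigenvalues have product $1$, and their power sums of orders $m$ and $-m$ agree for $m=1,2$. For $p=2,4$, Newton's identities show that they consist of $1$ and reciprocal pairs. For $p=2$ their sum is $2s$, so the pair is $\delta^{\pm1}$. For $p=4$ their sum is $2(s^2-s-1)$, and their sum of squares is $4s^4-8s^3-8s^2-12s-6$. The sums of the two pairs therefore solve (3).

Since $\delta>R$ and $\zeta>R^2$, the spectral radii are as stated. Finally, $P(2)+P(-2)=\ln\delta>4\ln\gamma=2P(0)$, so $P$ is not affine. ∎

We now define

$$\tau(q)=\frac{qP(2)-P(2q)}{2\ln\gamma}.$$

Convexity of $P$ gives $\zeta/\delta^2\ge\gamma^{-2}$, while $y_+<2s^2$ gives $\zeta<\delta^2$. With $\delta>\gamma^4$, these yield $1<\kappa<2$ and $0<\nu<1$.

For $c\in\mathcal P_n$ put $N_c=\sum_{i\in c}\phi_i^2$, and define the resistance $\mathcal R_c=\sum_{i\in c}(\phi_i\phi_{i+1})^{-1}$. The Lemma gives

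$$N_c\mathcal R_c\asymp\delta^n,\qquad \sum_{i\in\bar c}\phi_i^4\asymp(\zeta/\delta^2)^nN_c^2. \tag{11}$$

Neighbouring cells have comparable $N$ and $\mathcal R$, as do a parent and its child. Every parent has at least two children, so a child carries at most a fixed fraction $\theta<1$ of either quantity.

Set $\pi_i=\phi_i^2/N_c$ for $i\in c\in\mathcal P_n$. For any run of consecutive boxes of length $L$, of total length $\asymp\gamma^{2n}$,

$$\sum_B\pi(B)^q\asymp(L/\gamma^{2n})^{\tau(q)}. \tag{12}$$

To see this, take $j\le n$ with $\gamma^{2j}\asymp L$. Each box meets boundedly many cells of $\mathcal P_j$, and conversely, and its weight is comparable to theirs. The run is covered by boundedly many cells of $\mathcal P_n$, and contains a cell boundedly many generations finer. Now apply (4) with $p=2q$. If that finer cell lies below generation $j$, both sides of (12) are $\asymp1$.

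*The binding energy.* The heuristic of balancing a level spacing against a multifractal participation ratio is familiar from disordered superconductors [13]. Here it can be made rigorous. Write $\psi=\phi F$, so that

$$K=\sum_i\phi_i\phi_{i+1}|F_{i+1}-F_i|^2 .$$

Let $K_c$ be the part with $i\in c$. Put $m_c=\sum_{i\in c}\rho_i$ and $\mu_c=N_c\max_{\bar c}|F|^2$. The Schwarz inequality and (11) give

$$\operatorname{osc}_{\bar c}|F|\le(\mathcal R_cK_c)^{1/2},\qquad \mu_c\lesssim m_c+\delta^nK_c,\qquad \sum_{i\in\bar c}\rho_i^2\lesssim(\zeta/\delta^2)^n\mu_c^2. \tag{13}$$

For normalized $\psi$, it follows that $Q\lesssim(\zeta/\delta^2)^n(1+\delta^nK)^2$ for every $n$. Choosing $\delta^{-n}\asymp K$ gives $Q\lesssim K^{1-1/\kappa}$. Thus $e\gtrsim-g^\kappa$, and $\mathcal E\le0$ implies $K\lesssim g^\kappa$.

For the opposite bound, let $\xi$ equal $1$ on $\bar c$ and fall to $0$ across each neighbouring cell, linearly in the accumulated resistance. The normalized state $\phi\xi$ has

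$$\mathcal E\le C\delta^{-n}-C^{-1}g(\zeta/\delta^2)^n,\qquad C\ge1.$$

The least $n$ with $g(\zeta/\delta)^n\ge2C^2$ gives $-e\gtrsim g^\kappa$. We fix this $n$ from now on, so that

$$\delta^{-n}\asymp g(\zeta/\delta^2)^n\asymp g^\kappa\asymp|e|,\qquad \gamma^{2n}\asymp\ell .$$

Every normalized state with $\mathcal E\le0$ then has $\sum_c\mu_c\lesssim1$.

Since $K\ge0$, a vector of mass $m=\sum\rho_i\le1$ satisfies

$$\mathcal E\ge m^2e. \tag{14}$$

Existence follows by concentration-compactness [14]. A minimizing sequence has $\max\rho_i$ bounded below, because $Q\le2\max\rho_i$. After translations, the sequences $v$ and the states converge pointwise along a subsequence, and the limit has mass $m>0$. The energy splits asymptotically between the limit and the remainder. So (14) gives $e\ge[m^2+(1-m)^2]e$, and $m=1$.

We shall also need to cut states. Let $\psi$ be normalized with $\mathcal E\le0$. Let $\vartheta$ rise from $0$ to $\pi/2$ across $\bar c$, linearly in resistance, and be constant on either side. Put $\psi^-=\psi\cos\vartheta$ and $\psi^+=\psi\sin\vartheta$. Splitting raises $K$ by at most

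$$\sum_i|\psi_i\psi_{i+1}|(\vartheta_{i+1}-\vartheta_i)^2\lesssim\max_{\bar c}|F|^2/\mathcal R_c\lesssim g^\kappa\mu_c .$$

It changes $Q$ only on the bonds of $\bar c$, where (13) applies. Thus $\mathcal E(\psi^-)+\mathcal E(\psi^+)\le\mathcal E(\psi)+Cg^\kappa\mu_c$. By (14), the masses $M_\pm$ of the two pieces obey

$$2M_-M_+|e|\le\mathcal E(\psi)-e+Cg^\kappa\mu_c. \tag{15}$$

*The shape of the kink.* For later use we allow a potential $0\le V_i\le|e|/2$. Let $\psi$ minimize $\mathcal E_V=\mathcal E+\sum V_i\rho_i$, with minimum $e_V\in[e,e/2]$. Replacing $\psi$ by $|\psi|$ leaves the kink unchanged. The Euler–Lagrange equation is

$$(h-E_0+V+\Omega-Z)\psi=0,\qquad Z_i=g(\rho_{i-1}+2\rho_i+\rho_{i+1})\ge0 .$$

It makes $\psi$ strictly positive, and $\Omega=K+\sum V_i\rho_i-2e_V\lesssim g^\kappa$.

We use a discrete form of Moser's logarithmic estimate [15]. Evaluate the quadratic form of this operator on $\phi\xi$ in two ways, using the positive solutions $\psi$ and $\phi$:

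$$\sum_i\psi_i\psi_{i+1}\Big(\frac{\xi_{i+1}}{F_{i+1}}-\frac{\xi_i}{F_i}\Big)^2=K(\phi\xi)+\sum_i(V_i+\Omega-Z_i)\phi_i^2\xi_i^2\lesssim\frac1{\mathcal R_c}.$$

The left side is at least $\sum_{i\in c}\phi_i\phi_{i+1}(\ln F_{i+1}-\ln F_i)^2$. Hence $\ln F$ has bounded oscillation on $\bar c$. Consequently

$$\rho_i\asymp m_c\pi_i\quad(i\in\bar c),\qquad \mu_c\asymp m_c, \tag{16}$$

and neighbouring cells have comparable masses.

Let $m_c^-$ and $m_c^+$ be the masses strictly to the left and right of $c$. Comparability of neighbours gives $m_c\lesssim\min(m_c^-,m_c^+)$, and so $m_c\lesssim m_c^-m_c^+$. Inequalities (14) and (15) hold equally with $\mathcal E_V,e_V$ in place of $\mathcal E,e$, and they give the converse bound. Therefore

$$m_c\asymp m_c^-m_c^+. \tag{17}$$

This is the logistic law of the GL kink, valid cell by cell.

For $i\in\bar c$, (2) gives $\beta_i/\beta_*\asymp m_c^+$ and $1-\beta_i/\beta_*\asymp m_c^-$. Define $\Theta_i=\frac12\ln(\beta_*/\beta_i-1)$. The mean value theorem, (16) and (17) yield

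$$\Theta_{i+1}-\Theta_i\asymp\frac{\rho_i+\rho_{i+1}}{m_c^-m_c^+}\asymp\pi_i,\qquad m_c\asymp\operatorname{sech}^2\Theta_i\qquad(i\in c). \tag{18}$$

Every interval of length $\asymp\ell$ has $\pi$-weight $\asymp1$. With (12), this proves parts (a) and (b) of Theorem 1.

For part (c), a cell $j$ generations below $\mathcal P_n$ has weight at most $\theta^j$. So the functions $\Theta_{\lfloor\ell x\rfloor}$ converge locally uniformly, along a subsequence, to a continuous limit. By (a) the profiles converge uniformly. We may also assume that the rescaled cells of $\mathcal P_n$ and their types converge.

Inside each limit cell, a path $\omega$ of length $j$ labels an interval of length $\asymp\gamma^{-2j}$. By (8) and (18), the limit of $\Theta$ increases over it by $\asymp\|D_\omega\|^2\mathrm e^{-jP(2)}$, and adjacent intervals have comparable increments. The local exponent along an infinite path is therefore

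$$\lim_{j\to\infty}\frac{jP(2)-2\ln\|D_{\omega|j}\|}{2j\ln\gamma}.$$

We finish by the standard Gibbs-measure argument [16]. By (9) and the ergodic theorem, this limit equals $\alpha=\tau'(q)$ almost everywhere for $\sigma_{2q}$. Wherever it equals $\alpha$, (9) gives $\sigma_{2q}$ the local dimension $q\alpha-\tau(q)$. Billingsley's lemma then yields the stated Hausdorff dimension.

Finally, $\sigma_0$ is equivalent to Lebesgue measure on each limit cell. Strict concavity gives $\tau'(0)>\tau(1)-\tau(0)=1$, so $b'=0$ almost everywhere. This completes the proof of Theorem 1. ∎

*Persistence of multifractality.* We prove Theorem 2(b). By (1) and conservation of energy, $\mathcal E(\psi(t))\le\eta e$ at all times. The upper bound follows from $\rho_i\le\mu_c\pi_i$, from (12), and from $\sum_c\mu_c^q\lesssim1$ for $q\ge1$.

For the lower bound, $gQ\ge\eta|e|$ and (13) give $\sum_c\mu_c^2\gtrsim1$, so some cell has $\mu_c\gtrsim1$. Take a descendant $c'$, $j$ generations down, whose closure contains the point where $|F|$ is largest on $\bar c$. By (13), the oscillation of $|F|$ there is $\lesssim\theta^{j/2}N_c^{-1/2}$. For a bounded $j$ this is less than half the maximum. Thus $\rho_i\gtrsim\pi_i$ on a cell of length $\asymp\ell$, and (12) applies.

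If this requires $j>n$, or if $c'$ is shorter than two boxes, then $L\asymp\ell$. In that case one box already has mass $\gtrsim1$, which suffices. ∎

*Pinning.* We prove Theorem 2(a) in three steps. The idea is that exchanging two radicals in the tail of a suitably placed soliton lowers its energy by a definite amount.

*Step 1: states of low energy are concentrated.* Let $\mathcal E(\psi)\le(1-\varepsilon)e$, let $x$ be a centre, and let $d$ be large. Among the $\asymp d$ cells within distance $d\ell$ on either side of $x$, one has $\mu_c\lesssim1/d$. Applying (15) on each side shows that the mass outside $[x-d\ell,x+d\ell]$ is at most $C(\varepsilon+1/d)$.

Now cut at both cells, bound the outer piece by (14), and normalize the inner piece. For small $\varepsilon+1/d$ this gives a state $\psi'$ supported in that interval, with

$$\|\psi'-\psi\|^2\le C(\varepsilon+1/d),\qquad \mathcal E(\psi')\le\big[1-C(\varepsilon+1/d)\big]e. \tag{19}$$

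Fix $d_0$ so that, for all small $\varepsilon$, at least $7/8$ of the mass lies within $d_0\ell$ of a centre.

*Step 2: a barrier in one sequence.* Place the middle letters of the two sequences in (F3) on the sites $0,1$. Let $v^*$ be the one with $\lambda(v_1^*-v_0^*)=|\lambda|$. Put $x_1=\lceil d_1\ell\rceil$ and $I=[x_1-d_0\ell,\,x_1+d_0\ell]$. We claim that, for suitable $d_1$ and $\varepsilon_0\le\frac12$ depending only on $\lambda$:

*no state on $v^*$ with mass at least $3/4$ in $I$ has $\mathcal E\le(1-\varepsilon_0/4)e$.*

Suppose one does, and let $V=\varepsilon_0|e|$ outside $I$ and $V=0$ on $I$. Then $e_V\le(1-\varepsilon_0/2)e$. If the pointwise limit of a minimizing sequence has mass $m_0$, splitting the energy gives

$$e_V\ge m_0^2e_V+(1-m_0)^2(1-\varepsilon_0)e .$$

This forces $m_0=1$, so a positive minimizer $\psi$ exists. It has at least half its mass in $I$, and

$$\mathcal E(\psi)-e\le\varepsilon_0|e|/2. \tag{20}$$

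Its $\Theta$ changes sign within one site of $I$. Let $c$ be the cell containing $0$, and put $m=m_c$. For large $d_1$, (18) gives

$$\mathrm e^{-Cd_1}\lesssim m\lesssim\mathrm e^{-d_1/C},\qquad \sum_{i\le2}\rho_i\lesssim m. \tag{21}$$

Now set $a=K(\psi)+|e|$ and $\Lambda=a+|e|\asymp g^\kappa$. The operator $h_\Lambda=h-E_0+\Lambda$ is strictly positive, and $\langle\psi,h_\Lambda\psi\rangle=2a$. Denote its diagonal entries at $0,1$ by $z_0,z_1$, so that $z_1-z_0=|\lambda|$. Let $y>0$ be the boundary entry of the inverse of its restriction to $i\le-1$. By mirror symmetry, the restriction to $i\ge2$ has the same boundary entry.

Keep the amplitudes on $i\ge2$ fixed, and minimize the form of $h_\Lambda$ over those on $i\le1$. This contributes $-G\psi_2^2$, where

$$G=\frac{z_0-y}{(z_0-y)z_1-1}.$$

Exchanging the middle letters exchanges $z_0$ and $z_1$, and gives $G'$. With $\Delta=(z_0-y)(z_1-y)-1$,

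$$G'-G=\frac{|\lambda|\,\Delta}{[(z_0-y)z_1-1]\,[(z_1-y)z_0-1]}\gtrsim\Delta .$$

Here $\Delta$ and the two brackets are bounded, and they are positive because they are determinants of Schur complements of positive operators. In particular $z_1-y\gtrsim1$.

The full Green function at $0$ is, by the middle inequality in (13),

$$\frac{z_1-y}{\Delta}=\sup_{\varphi}\frac{|\varphi_0|^2}{K(\varphi)+\Lambda\|\varphi\|^2}\lesssim\frac{\pi_0}{g^\kappa}.$$

Thus $\Delta\gtrsim g^\kappa/\pi_0$. Since $\psi_2^2\asymp m\pi_0$ by (16), the gain from the exchange is

$$\Gamma:=(G'-G)\psi_2^2\gtrsim g^\kappa m .$$

On the exchanged sequence, let $\tilde\psi$ equal $\psi$ for $i\ge2$ and be the minimizing tail for $i\le1$. Its $h_\Lambda$-form lies between $0$ and $2a-\Gamma$. The exchanged sequence is Fibonacci, so it has the same $E_0$ and $e$. Writing $\tilde m=\|\tilde\psi\|^2$, the definition of $e$ gives

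$$gQ(\tilde\psi)\le\tilde m\big[K(\tilde\psi)+|e|\tilde m\big]\le\tilde m(2a-\Gamma-a\tilde m)\le\frac{(2a-\Gamma)^2}{4a}\le a-\frac\Gamma2 .$$

By (13), (16) and (21), replacing the tail loses at most $Cg^\kappa m^2$ in $gQ$. Therefore

$$\mathcal E(\psi)-e=a-gQ(\psi)\ \ge\ g^\kappa\big(m/C-Cm^2\big).$$

All constants here are independent of $d_1$ and $\varepsilon_0$. Choose $d_1$ so large that $m\le1/(2C^2)$. By (21), the right side is then at least a fixed multiple of $|e|$. For small $\varepsilon_0$ this contradicts (20), which proves the claim.

*Step 3: barriers in every sequence.* Choose $d$ large and $\varepsilon$ small, so that (19) gives $\mathcal E(\psi')\le(1-\varepsilon_0/4)e$ and leaves mass at least $3/4$ within $d_0\ell$ of the centre.

Call $x$ a *barrier* of $v$ if the piece of $v$ within distance $d\ell$ of $x$ equals the corresponding piece of $v^*$ around $x_1$. No state with $\mathcal E\le(1-\varepsilon)e$ has a centre at a barrier. Otherwise its truncation $\psi'$, moved to $v^*$, would contradict Step 2. By (F1), consecutive barriers are at most $D\ell$ apart, with $D$ depending only on $\lambda$.

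Along a solution as in Theorem 2(a), each barrier therefore has more than half the mass strictly on one side of it. By continuity in time, that side never changes. The centres remain between two consecutive barriers. ∎

In conclusion, the aperiodic Davydov kink is a GL boundary on scales above $\ell$ and a multifractal on scales below it. Its specific heat $-\tau''$ is positive, analytic and integrable, so a peak of the kind anticipated in [3] is a smooth maximum and never a singularity. The sharp change occurs at $\lambda=0$. An arbitrarily weak Fibonacci modulation alters the exponents of the soliton and prevents it from travelling, unless it is given a fixed fraction of its binding energy.

These results concern Davydov's semiclassical equations, and the constants are not uniform as $\lambda\to0$. Theorem 2 describes the exciton and the equilibrium kink (2) that it defines; the lattice may carry sound waves as well. We have not shown that either side of the kink has the ferroelectric order proposed in [3].

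Finally, the splitting of the spectrum of $\hat{\mathcal L}$ into a telescoping part and a reciprocal polynomial was suggested by the twisted Alexander polynomials of punctured-torus bundles [17]. No result from that theory is used above.

**References**

[1] A. S. Davydov, *Solitons in Molecular Systems* (Reidel, 1985).

[2] A. C. Scott, Phys. Rep. **217**, 1 (1992).

[3] H. Rosu, Nuovo Cimento D **18**, 477 (1996); cond-mat/9510019.

[4] M. Kohmoto and Y. Oono, Phys. Lett. A **102**, 145 (1984); M. Kohmoto, B. Sutherland and C. Tang, Phys. Rev. B **35**, 1020 (1987).

[5] D. Damanik, A. Gorodetski and W. Yessen, Invent. Math. **206**, 629 (2016); arXiv:1403.7823.

[6] T. Fujiwara, M. Kohmoto and T. Tokihiro, Phys. Rev. B **40**, 7413 (1989); N. Macé, A. Jagannathan and F. Piéchon, arXiv:1601.00532; N. Macé et al., arXiv:1706.06796.

[7] S. Pnevmatikos, O. Yanovitskii, Th. Fraggis and E. N. Economou, Phys. Rev. Lett. **68**, 2370 (1992).

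[8] M. Takahashi, H. Katsura, M. Kohmoto and T. Koma, New J. Phys. **14**, 113012 (2012); arXiv:1110.6328.

[9] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge, 2002), Ch. 2; D. Damanik and D. Lenz, Commun. Math. Phys. **207**, 687 (1999).

[10] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Ch. 2.

[11] A. Sütő, Commun. Math. Phys. **111**, 409 (1987).

[12] R. Bowen, Lecture Notes in Math. **470** (1975); W. Parry and M. Pollicott, Astérisque **187–188** (1990), Chs. 3–4.

[13] M. V. Feigel'man, L. B. Ioffe, V. E. Kravtsov and E. A. Yuzbashyan, Phys. Rev. Lett. **98**, 027001 (2007).

[14] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[15] J. Moser, Commun. Pure Appl. Math. **14**, 577 (1961).

[16] G. Brown, G. Michon and J. Peyrière, J. Stat. Phys. **66**, 775 (1992); P. Billingsley, *Ergodic Theory and Information* (Wiley, 1965), §14.

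[17] N. M. Dunfield, S. Friedl and N. Jackson, arXiv:1108.3045; K. L. Baker and K. L. Petersen, arXiv:1211.4479.
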